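\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of universality for characteristic polynomials
of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\'ezin and Hikami found that, in a unitary invariant ensemble, the
average of a product of $2K$ characteristic polynomials is universal in
Dyson's limit. In particular the moment of order $2K$ is the power $K^2$
of the density of eigenvalues, multiplied by a number which is also
conjectured to occur in the moments of the Riemann $\zeta$-function. We
give an elementary proof, for every confining polynomial potential and
every point of positive density. The averages are expressed through a
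two-component vector which obeys a traceless linear differential equation.
The determinant of this equation and one quadratic form give all the
information that is needed. The only asymptotic input is the existence of
a limiting eigenvalue distribution. Neither the universality of the sine
kernel nor any asymptotic formula for orthogonal polynomials is assumed.
\end{abstract}

\section{Introduction}

On the scale of their mean spacing, the eigenvalues of a large Hermitian
random matrix feel the confining potential only through their local
density. Br\'ezin and Hikami \cite{BH} discovered that the same holds for
averages of characteristic polynomials. Their motivation came from number
theory, where the mean of $|\zeta(\frac12+it)|^{2K}$ over $[0,T]$ is
conjectured to grow like $\gamma_Ka_K(\log T)^{K^2}$. Here $a_K$ is an
arithmetic factor and
\begin{equation}
\gamma_K=\prod_{l=0}^{K-1}\frac{l!}{(K+l)!}
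\end{equation}
is the number that Keating and Snaith \cite{KS} had obtained from the
circular unitary ensemble.

Let us state their result precisely. Let $V$ be a real polynomial of even
degree $d\ge2$ with positive leading coefficient. Let $X$ be an $M\times M$
Hermitian matrix with probability weight proportional to $e^{-N\Tr V(X)}$.
Its eigenvalues have the joint density
$Z_M^{-1}\Delta^2(t)\prod_ie^{-NV(t_i)}$, where
$\Delta(t)=\prod_{i<j}(t_j-t_i)$. We fix $K\ge1$, put $n=M+K$, and let
$N\to\infty$ with $M/N\to1$. The normalized correlation function is
\begin{equation}\label{Phi}
\Phi_{2K}(\la_1,\dots,\la_{2K})=\frac{n!}{M!}\,\frac{Z_M}{Z_n}\,
e^{-\frac N2\sum_lV(\la_l)}\,
\Big\langle\prod_{l=1}^{2K}\det(\la_l-X)\Big\rangle .
\end{equation}
For $n=N$ this is the normalization of \cite{BH}.

We take from the literature the theorem which defines the density of
states: \emph{for $M=N$, the mean of $N^{-1}\sum_i\delta_{t_i}$ converges
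weakly to a probability measure $\nu$} (see \cite{BPS,J}, or
\cite[Sec.~2]{PS2}). No property of $\nu$ other than its existence will be
used. We shall find along the way that it has a continuous density $\rho$.

\emph{Let $I$ be a compact interval on which $\rho>0$, and set
$\la_l=\la+\xi_l/(2\pi N\rho(\la))$. Then, uniformly for $\la\in I$ and
for bounded complex $\xi_l$, distinct or not,}
\begin{equation}\label{main}
\frac{\Phi_{2K}(\la_1,\dots,\la_{2K})}{(2\pi)^{-K}(2\pi N\rho(\la))^{K^2}}
\longrightarrow
\frac{e^{\frac i2\sum_l\xi_l}}{K!}\oint\prod_{\alpha=1}^K
\frac{e^{-iu_\alpha}du_\alpha}{2\pi}\,
\frac{\Delta^2(u_1,\dots,u_K)}
{\prod_{\alpha=1}^K\prod_{l=1}^{2K}(u_\alpha-\xi_l)},
\end{equation}
\emph{where each contour encircles all the $\xi_l$ counterclockwise. At
coinciding points,}
\begin{equation}\label{moment}
\Phi_{2K}(\la,\dots,\la)=
(2\pi)^{-K}(2\pi N\rho(\la))^{K^2}\gamma_K\,(1+o(1)).
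\end{equation}
In \cite{BH} the point $\la$ is the mean of the $\la_l$, so that
$\sum_l\xi_l=0$. The support of $\rho$ may have any number of components,
and $\rho$ may vanish in any manner outside $I$.

The derivation in \cite{BH} treats the Gaussian weight by a saddle-point
method, and reaches a general $V$ by appealing to the universality of the
sine kernel. That universality is the real difficulty. Strahov and Fyodorov
\cite{SF} obtained the correlators from the Riemann--Hilbert steepest
descent analysis of \cite{DKMVZ}. There are also proofs of the sine law
which avoid this analysis. Pastur and Shcherbina \cite{PS1,PS2} derive, in
their second proof, a nonlinear integro-differential equation for the
limiting kernel and show that its solution is unique. Levin and Lubinsky
\cite{LL} combine the theory of entire functions of exponential type with
Totik's asymptotics of Christoffel functions \cite{T}. Recently Bourgade
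and Huang \cite{BoH} have characterized the limiting point process by its
loop equations. For a weight independent of $N$, Eichinger, Luki\'c and
Simanek \cite{ELS} obtain the sine kernel from a canonical system with
constant coefficients, by means of de Branges' theory.

Our starting point is older. Orthogonal polynomials with an exponential
weight satisfy a differential equation \cite{Sh,BC,TW}. The closest earlier
work is that of Kanzieper and Freilikher \cite{KF}, who read off the sine
law from the local form of this equation. Their method takes the large $N$
behaviour of the recurrence coefficients as an input, and this behaviour is
itself hard to establish for a general $V$. Bleher and Its \cite{BI} made
rigorous use of the equation for a quartic potential, together with a
Riemann--Hilbert problem.

The purpose of this article is to show that the coefficients of the
equation need not be computed at all. It is enough that they are bounded,
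and this follows from one integration by parts. The determinant of the
equation is then fixed by $\nu$. Where it is positive, the mean density at
finite $N$ is a definite quadratic form in the solution and has a bounded
derivative, so that its weak convergence becomes uniform convergence. The
sine kernel is then given by the exponential of a $2\times2$ matrix. The
exact identities of Sections 2 and 3 are known, and are rederived for
completeness. What appears to be new is the way they are used in Section 5.

\section{Products of characteristic polynomials}

Let $p_j$ be the monic orthogonal polynomials for the weight $e^{-NV}$, and
let $h_j$ be their squared norms. The entire functions
$\psi_j=h_j^{-1/2}p_je^{-NV/2}$ are orthonormal on the real line. We denote
by $\cH_m$ the complex span of $\psi_0,\dots,\psi_{m-1}$. The orthogonal
projection on $\cH_m$ has the kernel
\begin{equation}
\cK_m(x,y)=\sum_{j=0}^{m-1}\psi_j(x)\psi_j(y).
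\end{equation}
Consider the Slater determinant
\[
W(t_1,\dots,t_n)=\det[\psi_{j-1}(t_i)]
=(h_0\cdots h_{n-1})^{-1/2}\,\Delta(t)\,e^{-\frac N2\sum_iV(t_i)} .
\]
Its squared norm is $n!$, and thus $Z_n=n!\,h_0\cdots h_{n-1}$. We divide
the arguments of $\Phi_{2K}$ into two groups, $\la_\alpha$ and
$\mu_\alpha=\la_{K+\alpha}$, with $1\le\alpha\le K$. Since
$\Delta(t_1,\dots,t_M,\la_1,\dots,\la_K)
=\Delta(t)\Delta(\la)\prod_{\alpha,i}(\la_\alpha-t_i)$, the definition
(\ref{Phi}) reads
\[
\Delta(\la)\Delta(\mu)\,\Phi_{2K}
=\frac1{M!}\int W(t,\la)\,W(t,\mu)\,dt_1\cdots dt_M .
\]
Expand both determinants along their last $K$ rows. The complementary
$M\times M$ minors are orthogonal to each other as functions of $t$, with
squared norm $M!$. The right-hand side is therefore
$\sum_J\det[\psi_j(\la_\alpha)]_{j\in J}\det[\psi_j(\mu_\beta)]_{j\in J}$,
where $J$ runs over the $K$-element subsets of $\{0,\dots,n-1\}$. The
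Cauchy--Binet formula gives
\begin{equation}\label{exact}
\Phi_{2K}=\frac{\det_{1\le\alpha,\beta\le K}\cK_n(\la_\alpha,\mu_\beta)}
{\Delta(\la)\Delta(\mu)},
\end{equation}
an identity which may be found in \cite[Sec.~4.1]{SF}.

For $K=1$ and $\la_1=\mu_1=x$, it says that $\cK_n(x,x)$ is the mean
density of eigenvalues of an $n\times n$ matrix. Hence
$N^{-1}\cK_N(x,x)\,dx\to\nu$. Since
$\int|\cK_m(x,x)-\cK_N(x,x)|\,dx=|m-N|$, we also have
\begin{equation}\label{weak}
N^{-1}\cK_m(x,x)\,dx\longrightarrow\nu
\quad\text{weakly, whenever } m/N\to1 .
\end{equation}

\section{A differential equation}

For two-component vectors we write $[u,v]=u_1v_2-u_2v_1$. The
Christoffel--Darboux formula \cite[Sec.~3.2]{Sz} is then
\begin{equation}\label{CD}
\cK_n(x,y)=\frac{[\Psi(x),\Psi(y)]}{x-y},\qquad
\Psi=\sqrt a\begin{pmatrix}\psi_n\\ \psi_{n-1}\end{pmatrix},
\end{equation}
where $a=\int x\,\psi_n\psi_{n-1}\,dx=(h_n/h_{n-1})^{1/2}$.

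The operator $D=\frac d{dx}+\frac N2V'$ differentiates the polynomial
factor of $\psi_j$, so it maps $\cH_{m+1}$ into $\cH_m$. Let $j$ be $n$ or
$n-1$, and let $f\in\cH_n$. Then $Df$ is orthogonal to $\psi_j$, and an
integration by parts gives $\int fD\psi_j=N\int fV'\psi_j$. Since
$D\psi_j\in\cH_n$, the choice $f=\cK_n(x,\cdot)$ yields
\begin{align*}
\frac1N D\psi_j(x)&=\int\cK_n(x,y)V'(y)\psi_j(y)\,dy\\
&=\delta_{j,n-1}V'(x)\psi_{n-1}(x)
-\int\cK_n(x,y)\big(V'(x)-V'(y)\big)\psi_j(y)\,dy .
\end{align*}
We insert (\ref{CD}) in the last integral, and introduce the real
polynomials
\[
v_{j,k}(x)=a\int\frac{V'(x)-V'(y)}{x-y}\,\psi_j(y)\psi_k(y)\,dy,
\qquad b=\tfrac12V'+v_{n,n-1}.
\]
The two equations become
\begin{equation}\label{ODE}
\Psi'=NA\Psi,\qquad
A=\begin{pmatrix}-b&v_{n,n}\\-v_{n-1,n-1}&b\end{pmatrix}.
\end{equation}
This holds in the whole complex plane, since both sides are entire. The
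matrix $A$ is traceless, and therefore $A^2=-(\det A)\mathbf 1$.

From now on $c$ and $C$ denote positive constants independent of $N$.
Integrating by parts again, and using $xp_j'=jp_j+\text{lower degree}$, we
find
\begin{equation}\label{virial}
N\int xV'(x)\,\psi_j^2\,dx=\frac1{h_j}\int(xp_j^2)'\,e^{-NV}dx=2j+1 .
\end{equation}
Since $xV'(x)\ge cx^d-C$, it follows that $\int x^d\psi_j^2\le C$ for
$j\le n$. By the Cauchy--Schwarz inequality, all the integrals
$\int x^r\psi_j\psi_k$ with $r\le d$ and $j,k\le n$ are then bounded. This
bounds $a$ and the coefficients of the $v_{j,k}$. Thus \emph{the entries of
$A$ are real polynomials of degree less than $d$, whose coefficients are
bounded uniformly in $N$.}

\section{The Gaussian case}

The example $V=x^2/2$ is not needed for the proof, but it shows what to
expect. Here $h_j=j!\,N^{-j}\sqrt{2\pi/N}$, so that $a^2=n/N$ and
\[
A=\begin{pmatrix}-x/2&a\\-a&x/2\end{pmatrix},\qquad
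\det A\longrightarrow1-\frac{x^2}4 .
\]
Inside the support of Wigner's semicircle this limit is $\pi^2\rho^2$, and
(\ref{ODE}) describes an oscillator of frequency $\pi N\rho(x)$. For $n=N$,
Stirling's formula gives
\[
\frac{n!}{M!}\frac{Z_M}{Z_n}=\frac1{h_M\cdots h_{n-1}}\sim(2\pi)^{-K}e^{NK},
\]
which turns (\ref{main}) and (\ref{moment}) into the Gaussian formulae of
\cite{BH}.

For a general $V$ the matrix $A$ need not have a limit. We shall see that
its determinant always has one.

\section{The large $N$ limit}

We first determine the frequency of the oscillator and then its amplitude.
After that we solve the equation over distances of order $1/N$.

\subsection*{The frequency}

For $\im z>0$ we have
\begin{equation}\label{rank}
\left|\frac{p_m'(z)}{p_m(z)}-\int\frac{\cK_m(y,y)}{z-y}\,dy\right|
\le\frac2{\im z}.
\end{equation}
This is a resolvent form of an observation of Simon \cite{Si}. To prove it,
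let $P$ be the projection on $\cH_m$, and let $Q$ be the Hermitian operator
$f\mapsto P(yf)$ on $\cH_m$. On the polynomial factor, $Q$ acts as
multiplication by $y$ modulo $p_m$, so its characteristic polynomial is
$p_m$. Hence $p_m(z)\ne0$, and the first term of (\ref{rank}) is the trace
of $(z-Q)^{-1}$. The second term is the trace of the operator
$f\mapsto P(f/(z-y))$ on $\cH_m$. Both operators have norm at most
$1/\im z$, and both send $(z-y)g$ to $g$ for every $g\in\cH_{m-1}$. Their
difference has therefore rank at most one and norm at most $2/\im z$, which
gives (\ref{rank}).

Let $G(z)=\int d\nu(y)/(z-y)$. From (\ref{weak}) and (\ref{rank}) we
obtain, for $m=n$ and for $m=n-1$,
\[
w_m(z)=\frac{\psi_m'(z)}{N\psi_m(z)}\longrightarrow
w(z)=G(z)-\tfrac12V'(z).
\]
Now (\ref{ODE}) says that the matrix $A(z)-\diag(w_n,w_{n-1})$ annihilates
the nonzero vector $\Psi(z)$, so its determinant vanishes. Since $A(z)$ is
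bounded, it follows that
\[
\det A(z)+w(z)^2=\det\big(A(z)-w(z)\mathbf 1\big)\longrightarrow0 .
\]
The real polynomials $\det A$ have bounded degree, and they converge at
every point of the upper half-plane. They converge therefore, coefficient
by coefficient, to a real polynomial $q$, and $w^2=-q$. Consequently
\[
(\im w)^2=\tfrac12(|q|+\re q).
\]
Take $z=x+i\epsilon$ and let $\epsilon\downarrow0$. As $\im V'\to0$ and
$\im G\le0$, we see that $-\im G$ tends to $\sqrt{\max(q(x),0)}$, locally
uniformly in $x$. By the Stieltjes inversion formula, $\nu$ has the
continuous density $\rho=\pi^{-1}\sqrt{\max(q,0)}$. In particular
\begin{equation}\label{freq}
\det A\longrightarrow\pi^2\rho^2\qquad\text{uniformly on }I .
\end{equation}
(This form of $\rho$ is classical \cite{DKM}, and an exact expression for
$\det A$ at finite $N$ is given in \cite{BEH}. We have needed neither.)

\subsection*{The amplitude}

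Put $\rho_N(x)=N^{-1}\cK_n(x,x)\ge0$. Letting $y\to x$ in (\ref{CD}) and
using (\ref{ODE}), we find
\begin{equation}\label{form}
\rho_N=[A\Psi,\Psi]
=v_{n-1,n-1}\Psi_1^2-2b\,\Psi_1\Psi_2+v_{n,n}\Psi_2^2 .
\end{equation}
This real quadratic form has bounded coefficients on $I$, and its
determinant is $\det A$. By (\ref{freq}), for large $N$ its two eigenvalues
have the same sign and stay away from zero. Hence
\begin{equation}\label{coercive}
|\Psi|^2\le C\rho_N\qquad\text{on }I .
\end{equation}
When we differentiate (\ref{form}), the terms of order $N$ vanish, because
$A^2$ is a scalar:
\begin{equation}\label{deriv}
\rho_N'=[A'\Psi,\Psi]+N[A^2\Psi,\Psi]+N[A\Psi,A\Psi]=[A'\Psi,\Psi].
\end{equation}
(For Hermite functions this is a familiar identity, and (\ref{form}) is the
usual energy of an oscillator.) Thus $|\rho_N'|\le C\rho_N$ on $I$. Since
$\int\rho_N=n/N$, we deduce that
\[
\max_I\rho_N\le\frac1{|I|}\int_I\rho_N+\int_I|\rho_N'|\le C .
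\]
So $\rho_N$, $\rho_N'$ and $\Psi$ are all bounded on $I$. By the
Arzel\`a--Ascoli theorem, every subsequence of $\rho_N$ has a further
subsequence which converges uniformly on $I$. By (\ref{weak}), the limit
can only be $\rho$. Therefore
\begin{equation}\label{ampl}
\rho_N\longrightarrow\rho\qquad\text{uniformly on }I .
\end{equation}

\subsection*{The kernel}

Let $\la\in I$ and $R>0$, and put
\[
A_0=A(\la),\qquad\omega=\sqrt{\det A_0},\qquad Y(s)=\Psi(\la+s/N).
\]
For complex $|s|\le R+1$, equation (\ref{ODE}) becomes
$Y'=(A_0+O(1/N))Y$, and the initial value $Y(0)$ is bounded. Gronwall's
inequality, applied along rays from the origin, gives
\[
Y(s)=e^{sA_0}Y(0)+O(1/N)
=\Big(\cos\omega s+\frac{\sin\omega s}{\omega}A_0\Big)Y(0)+O(1/N),
\]
uniformly in $\la$. By (\ref{form}), it follows that
\[
[Y(s),Y(t)]=\rho_N(\la)\,\frac{\sin\omega(s-t)}{\omega}+O(1/N).
\]
Dividing by $s-t$ and using (\ref{CD}), we get
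\begin{equation}\label{local}
\frac1N\cK_n\Big(\la+\frac sN,\la+\frac tN\Big)
=\rho_N(\la)\,\frac{\sin\omega(s-t)}{\omega(s-t)}+O(1/N)
\end{equation}
for $|t|\le R$ and $|s|=R+1$. The error is an entire function of $s$, so by
the maximum principle the estimate holds for all $|s|,|t|\le R$. With
(\ref{freq}) and (\ref{ampl}) we conclude that
\begin{equation}\label{sine}
\frac1{N\rho}\,\cK_n\Big(\la+\frac\xi{2\pi N\rho},
\la+\frac\eta{2\pi N\rho}\Big)
\longrightarrow S(\xi-\eta),\qquad S(u)=\frac{\sin(u/2)}{u/2},
\end{equation}
where $\rho=\rho(\la)$. The convergence is uniform for $\la\in I$ and
bounded complex $\xi,\eta$.

\section{Universal correlators and moments}

What remains is algebra. If $f(\xi,\eta)=\sum c_{jk}\xi^j\eta^k$ is entire,
then so is the ratio $\det f(\xi_\alpha,\eta_\beta)/\Delta(\xi)\Delta(\eta)$,
and its value at the origin is $\det_{0\le j,k<K}c_{jk}$. Both facts are
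seen by replacing the rows and columns by divided differences.

Write $\xi=(\xi_1,\dots,\xi_K)$ and $\eta_\beta=\xi_{K+\beta}$. In
(\ref{exact}) the determinant produces a factor $(N\rho)^K$, and the
denominator a factor $(2\pi N\rho)^{K^2-K}$. Thus (\ref{sine}) gives
\begin{equation}\label{detS}
\frac{\Phi_{2K}}{(2\pi)^{-K}(2\pi N\rho)^{K^2}}\longrightarrow
\frac{\det S(\xi_\alpha-\eta_\beta)}{\Delta(\xi)\Delta(\eta)} .
\end{equation}
The convergence is uniform on the torus $|\xi_l|=R+l$, $1\le l\le2K$, where
the denominators stay away from zero. Both sides are entire, so by the
maximum principle it is uniform inside the torus as well, including at
coinciding points.

To identify this limit we use Cauchy's determinant,
\[
\det\frac1{u_\alpha-\xi_\beta}
=(-1)^{K(K-1)/2}\,
\frac{\Delta(u)\Delta(\xi)}{\prod_{\alpha,\beta}(u_\alpha-\xi_\beta)},
\]
and the residue formula
\[
\oint\frac{du}{2\pi}\,\frac{e^{-iu}}{(u-\xi_\alpha)(u-\eta_\beta)}
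=e^{-\frac i2(\xi_\alpha+\eta_\beta)}\,S(\xi_\alpha-\eta_\beta).
\]
After multiplication by $\Delta(\xi)\Delta(\eta)$, the rational factor in
the integrand of (\ref{main}) is the product of two Cauchy determinants.
Expanding them and integrating term by term (Andr\'eief's identity), we
find
\[
\frac1{K!}\oint\prod_\alpha\frac{e^{-iu_\alpha}du_\alpha}{2\pi}\,
\det\frac1{u_\alpha-\xi_\beta}\,\det\frac1{u_\alpha-\eta_\beta}
=e^{-\frac i2\sum_{l=1}^{2K}\xi_l}\,\det S(\xi_\alpha-\eta_\beta).
\]
The right-hand sides of (\ref{main}) and (\ref{detS}) are therefore equal,
and (\ref{main}) is proved.

For the moments we write
\[
e^{\frac i2(\xi_\alpha-\eta_\beta)}S(\xi_\alpha-\eta_\beta)
=\int_0^1e^{it(\xi_\alpha-\eta_\beta)}dt
=\sum_{j,k\ge0}\frac{(i\xi_\alpha)^j(-i\eta_\beta)^k}{j!\,k!\,(j+k+1)} .
\]
The phases on the left factor out of the determinant and equal one at the
origin. The powers of $i$ and $-i$ cancel. The value of (\ref{detS}) at the
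origin is thus a Cauchy determinant once more:
\[
\frac1{\prod_{l<K}l!^2}\,\det_{0\le j,k<K}\frac1{j+k+1}
=\prod_{j,k=0}^{K-1}\frac1{j+k+1}
=\prod_{l=0}^{K-1}\frac{l!}{(K+l)!}=\gamma_K .
\]
This proves (\ref{moment}).

\section{Discussion}

The proof is short because of what it leaves undetermined. The usual
asymptotic formulae for $\psi_n$ contain a rapidly varying phase and, when
the support has several components, coefficients which oscillate with $N$.
The kernel (\ref{local}) involves only the two numbers $\det A$ and
$[A\Psi,\Psi]$, and both are fixed by the density of states. For this
reason the endpoints of the support and the number of its components never
enter. Nor is the Gaussian case needed to fix a constant.

The argument uses the fact that $V$ is a polynomial, which is the setting
of \cite{BH}. It does not replace the methods of \cite{DKMVZ,PS2,LL} for
more general potentials, and it says nothing at the points where $\rho$
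vanishes. The separate Gaussian calculations of \cite{BH}, for the groups
$Sp(N)$ and $O(2N)$ and for negative moments, are not part of the
universality theorem and have not been considered here.

\end{document}
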